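\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}

\title{A counting proof of the Greaves--Yip theorem\\ on graphs with three eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each prime power $q$, Greaves and Yip constructed biregular graphs on $2q^5+q^4+q^2$ vertices with eigenvalues $q^5+q^3+q^2$, $q^2$ and $-q^2$. We observe that each of these graphs is, as a whole, a Wallis--Fon-Der-Flaass graph with cells of two different sizes. One count of common neighbours then gives $A^2=q^4I+(q^3+q)ww^\T$, and hence the spectrum. The same count gives the group divisible design, the four-class association scheme and the coherent closure. The proof uses only basic incidence in affine planes and elementary linear algebra.
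\end{abstract}

\section{Introduction}

Infinite families of nonregular graphs with three distinct eigenvalues were found by Muzychuk and Klin \cite{MK} and by van Dam \cite{vD}. Greaves and Yip \cite{GY} recently found a new family. It extends the following regular graphs, which come from Muzychuk's Construction~A \cite{Mu}.

Recall that an affine plane of order $s$ has $s^2$ points and $s+1$ parallel classes, each of which partitions the points into $s$ lines of size $s$. Two points lie on exactly one line, and two nonparallel lines meet in exactly one point.

Let $q$ be a prime power, and take $q+1$ disjoint affine planes of order $q^2$. In each plane, assign distinct parallel classes to the $q$ other planes. Call these $q$ classes \emph{used}, and the remaining $q^2-q+1$ classes \emph{free}. For each pair of planes, choose a bijection between the two classes that they assign to each other, and join every point of a line to every point of the corresponding line. We call any graph $G$ obtained in this way a \emph{Muzychuk graph}.

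Let $C$ be the adjacency matrix of $G$. Let $K=I_{q+1}\otimes J_{q^4}$ be the $0/1$ matrix of the relation ``in the same plane'', and let $R$ be that of ``distinct and on a common line of a used class''. Here $I$ and $J$ denote identity and all-ones matrices.

A \emph{coherent algebra} is a real matrix algebra that contains $I$ and $J$ and is closed under transposition and entrywise multiplication. It has a unique basis of $0/1$ matrices with sum $J$. Its \emph{rank} is its dimension. The diagonal basis matrices split the vertices into fibres, and the \emph{type} counts the basis matrices on each ordered pair of fibres. The \emph{coherent closure} of a graph is the smallest coherent algebra containing its adjacency matrix.

The following is the main theorem of \cite{GY}, together with the results on coherent closures that accompany it (Sections~4 and~7 there).

\begin{theorem}[Greaves--Yip]\label{main}
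Let $q$ be a prime power, let $G$ be any Muzychuk graph, and put $H=I_{q^3+1}\otimes J_{q^2}$. There is a $0/1$ matrix $B$ such that the following hold for the graph $\Gamma$ with adjacency matrix
\[
A=\begin{bmatrix}J-H&B\\B^\T&C\end{bmatrix}.
\]
\begin{enumerate}
\item[\textup{(a)}] $\Gamma$ is connected, has $\nu=2q^5+q^4+q^2$ vertices, and has the two degrees $q^5+q^4+q^3$ and $q^4+q^3+q$. Its spectrum is
\[
[q^5+q^3+q^2]^1,\quad[q^2]^f,\quad[-q^2]^{\nu-1-f},
\qquad f=\tfrac12(q-1)(q+1)^2(2q^2-q+2).
\]
\item[\textup{(b)}] $B$ is the incidence matrix of a semiregular group divisible design with parameters
\[
(v,b;r,k;\lambda_1,\lambda_2;m,n)=(q^5+q^2,\,q^5+q^4;\ q^4+q^3,\,q^4+q;\ q^3,\,q^3+q^2;\ q^3+1,\,q^2),
\]
and $G$ is an auxiliary graph of it: $BC=q^2J$ and $B^\T B+C^2=q^4I+(q^3+q)J$.
\item[\textup{(c)}] The coherent closure of $\Gamma$ has rank $12$ and type $\left[\begin{smallmatrix}3&2\\2&5\end{smallmatrix}\right]$. The coherent closure of $G$ is a symmetric four-class association scheme with the following relations and first eigenmatrix, where $p=\frac12q(q+1)(q^2-1)$.
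\[
\begin{array}{ccccc|c}
I&C&J-K-C&R&K-I-R&\text{multiplicity}\\ \hline
1&q^3&q^5-q^3&q^3-q&q^4-q^3+q-1&1\\
1&-q^2&q^2-q^4&q^3-q&q^4-q^3+q-1&q\\
1&0&0&-q&q-1&(q^2-1)(q^3+1)\\
1&q^2&-q^2&q^2-q&-q^2+q-1&p\\
1&-q^2&q^2&q^2-q&-q^2+q-1&p
\end{array}
\]
\end{enumerate}
\end{theorem}

The design in (b) has $v$ points, in $m$ groups of size $n$, and $b$ blocks of size $k$. Each point lies in $r$ blocks. Two points lie in $\lambda_1$ common blocks if they are in the same group, and in $\lambda_2$ otherwise. \emph{Semiregular} means $r>\lambda_1$ and $rk=v\lambda_2$. The definition of an auxiliary graph in \cite{GY} also has a scalar condition, which here is the evident identity $(q^4+q^2)^2=(q^5+q^3)(q^3+q)$. The three sporadic graphs in \cite{GY} are separate results, and we do not treat them.

\paragraph{The previous proof.}
The only earlier proof that we know is the one in \cite{GY}. It quotes the spectrum of $C$ and a decomposition of $\ker C$ from \cite{Mu}, builds the rows of $B$ from vectors in $\ker C$, and computes their Gram matrix. It then finds $B^\T B$ by an argument with ranks, singular values and spectral projections. Finally it applies a general theorem, proved with Perron--Frobenius theory and quotient matrices, that turns a design and an auxiliary graph into a graph with three eigenvalues. Part (c) uses in addition the spectra of Latin square graphs, an intermediate three-class scheme, and further geometric counts for the products $CR$ and $BR$.

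\paragraph{What is new.}
We give a direct proof of all of Theorem~\ref{main}. The new observation is that the three matrices $J-H$, $B$ and $C$ are instances of a single gluing rule, provided that we give the cells weights and allow partitions with just one part. So $A^2$ can be counted in one step (Lemma~\ref{count}). No spectral information about $G$, rank argument or conversion theorem is needed, and (b) and (c) need no further geometry. As a by-product, which the proof does not use, Section~\ref{sec:more} extends the family to eigenvalues $\pm q^d$ for every $d\ge1$.

The gluing rule and the idea of counting cell by cell are due, for cells of equal size, to Wallis \cite{Wa} and Fon-Der-Flaass \cite{FDF}. The bundles of lines used below are those of \cite{GY}, where the device is credited to Shrikhande and Raghavarao \cite{SR}. For orthogonal arrays it is known as the method of replacement \cite{Ad}.

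\section{The construction}\label{sec:con}

Call the $q+1$ planes of $G$ the \emph{large cells}. Add $q^3+1$ new disjoint affine planes of order $q$, the \emph{small cells}. This gives $N=q^3+q+2$ cells $X_1,\dots,X_N$. Give $X_i$ the \emph{weight} $w_i=1$ if it is large and $w_i=q$ if it is small, so that $|X_i|=q^4/w_i^2$.

Each cell $X_i$ assigns a partition $\pi_{ij}$ of itself to each other cell $X_j$.
\begin{itemize}
\item A small cell assigns its $q+1$ parallel classes bijectively to the large cells. It assigns the partition with one part to every other small cell.
\item A large cell assigns its used classes to the other large cells, as in $G$. Regard the $q^2$ lines of each free class as the points of an affine plane of order $q$. A line of that plane consists of $q$ lines of the cell; call their union a \emph{bundle}. Each parallel class of that plane then partitions the cell into $q$ bundles. In all we get $(q^2-q+1)(q+1)=q^3+1$ partitions into bundles, and we assign them bijectively to the small cells.
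\end{itemize}
In every case $\pi_{ij}$ and $\pi_{ji}$ both consist of $q^2/(w_iw_j)$ equal parts. Define $\Gamma$ by one rule:
\begin{quote}
\emph{For each pair $i\ne j$, match the parts of $\pi_{ij}$ bijectively with those of $\pi_{ji}$, and join matched parts completely.}
\end{quote}
Between large cells we use the bijections of $G$. All other choices are arbitrary. The large cells induce $G$ and the small cells induce a complete multipartite graph, so $A$ has the form stated in Theorem~\ref{main}.

Every graph $\Gamma_q$ of \cite{GY} arises in this way. In the notation of that paper, the small cells are the groups $\mathfrak P_{c,t}$, and the line $\ell_a^{-1}(s)$ is matched with the bundle $h_{c,a,t}^{-1}(s)$.

Within a cell $X$, the partitions assigned to two different cells are \emph{orthogonal}: if $P$ is a part of one and $P'$ is a part of the other, then
\begin{equation}\label{orth}
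|P\cap P'|=|P|\,|P'|/|X|.
\end{equation}
Indeed, \eqref{orth} is trivial if one of the partitions has one part. It holds for lines from two different parallel classes, and hence, by addition, for unions of such lines. The only remaining case is that of two nonparallel bundles from the same free class. These share exactly one line, of size $q^2=q^3\cdot q^3/q^4$.

\section{The count}

Let $w$ be the vector that equals $w_i$ on each cell $X_i$.

\begin{lemma}\label{count}
$Aw=q^2(N-1)\,w$ and $A^2=q^4I+(q^3+q)\,ww^\T$.
\end{lemma}

\begin{proof}
A vertex $x\in X_i$ has no neighbours in $X_i$, and for $h\ne i$,
\begin{equation}\label{nbr}
\text{the neighbours of $x$ in $X_h$ form a part of $\pi_{hi}$, of size $q^2w_i/w_h$.}
\end{equation}
This gives the first identity. It also shows that $x$ has degree $q^3\cdot q^2+(q+1)q^3$ if $X_i$ is small, and $(q^3+1)q+q\cdot q^2$ if $X_i$ is large. In both cases this equals $q^4+(q^3+q)w_i^2$. It remains to show that distinct vertices $x\in X_i$ and $y\in X_j$ have $(q^3+q)w_iw_j$ common neighbours.

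Suppose that $i\ne j$. By \eqref{orth} and \eqref{nbr}, each of the $q^3+q$ other cells $X_h$ contains exactly
\[
\frac{(q^2w_i/w_h)(q^2w_j/w_h)}{q^4/w_h^2}=w_iw_j
\]
common neighbours, as required.

Suppose that $i=j$. The neighbourhoods of $x$ and $y$ in $X_h$ coincide if $x$ and $y$ lie in the same part of $\pi_{ih}$, and are disjoint otherwise.

If $X_i$ is small, the other small cells contribute $q^3\cdot q^2$ common neighbours and the line $xy$ contributes $q^3$. The total is $(q^3+q)q^2$.

If $X_i$ is large, each bundle containing $x$ and $y$ contributes $q$. A free class has exactly one such bundle, unless it contains the line $xy$, in which case it has $q$ more. So the line $xy$ contributes an extra $q^2$ if its class is free. By \eqref{nbr}, it also contributes $q^2$ if its class is used. Either way the total is $(q^2-q+1)q+q^2=q^3+q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
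There are $(q^3+1)q^2+(q+1)q^4=\nu$ vertices, and their degrees were found above. All entries of $A^2$ are positive, so $\Gamma$ is connected. The vector $w$ has eigenvalue $q^2(N-1)=q^5+q^3+q^2$. On $w^\perp$ we have $A^2=q^4I$, so the other eigenvalues are $q^2$ and $-q^2$, with multiplicities $f$ and $g$, say. Now $f+g=\nu-1$, and $\tr A=0$ gives $g-f=N-1$. Hence
\[
f=\tfrac12(\nu-N)=\tfrac12(q-1)(q+1)^2(2q^2-q+2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By \eqref{nbr}, $B$ has row sums $r=(q+1)q^3$ and column sums $k=(q^3+1)q$. In the count above, keep only the common neighbours that lie in large cells. This gives
\begin{equation}\label{large}
BB^\T=q^4I+q^3H+(q+1)q^2(J-H),\quad BC=q^2J,\quad C^2=q^3I+q^2R+(q-1)(J-K).
\end{equation}
The first identity says that $B$ is the incidence matrix of a group divisible design whose groups are the small cells, with $\lambda_1=q^3$ and $\lambda_2=q^3+q^2$. We have $r>\lambda_1$ and $rk=v\lambda_2$. The formula for $B^\T B+C^2$ is the lower right block of the formula for $A^2$.
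\end{proof}

\section{The coherent closures}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Write $\equiv$ for equality up to adding a multiple of $J$. Each of $H,B,C,K$ has constant row sums and constant column sums, so $\equiv$ is preserved under multiplication by these matrices. By \eqref{nbr}, $HB=qJ$, $BK=q^3J$ and $CK=KC=q^2(J-K)$. With (b) and \eqref{large} this gives
\begin{gather*}
H^2=q^2H,\qquad K^2=q^4K,\qquad CK=KC\equiv-q^2K,\qquad HB\equiv BK\equiv BC\equiv0,\\
BB^\T\equiv q^4I-q^2H,\qquad B^\T B\equiv q^4I-C^2,\qquad C^3\equiv q^4C,
\end{gather*}
where the last relation is the one before it multiplied on the right by $C$. These relations show that the linear spaces
\[
\mathcal R=\langle I,K,C,C^2,J\rangle
\qquad\text{and}\qquad
\mathcal W=\begin{bmatrix}\langle I,H,J\rangle&\langle B,J\rangle\\ \langle B^\T,J\rangle&\mathcal R\end{bmatrix}
\]
are closed under multiplication. (The four blocks of $\mathcal W$ vary independently.) By \eqref{large}, $\mathcal R$ has the basis $I$, $C$, $J-K-C$, $R$, $K-I-R$ of nonzero symmetric $0/1$ matrices with sum $J$. The other blocks have the $0/1$ bases $\{I,H-I,J-H\}$, $\{B,J-B\}$ and $\{B^\T,J-B^\T\}$. So $\mathcal R$ is the algebra of a symmetric four-class scheme and contains $C$, while $\mathcal W$ is a coherent algebra of rank $12$ and type $\left[\begin{smallmatrix}3&2\\2&5\end{smallmatrix}\right]$ and contains $A$.

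Next we show that these algebras are minimal. A coherent algebra that contains a matrix $M$ also contains the $0/1$ matrix of the positions where $M$ takes any given value: apply an interpolating polynomial entrywise. The values $q^3,q^2,q-1,0$ of $C^2$ in \eqref{large} are distinct, so $C$ generates $R$ and $J-K$, and thus all of $\mathcal R$. Likewise, the diagonal of $A^2$ yields the diagonal projections onto the two degree classes. So the closure of $\Gamma$ contains each of the four blocks of $I$, $J$ and $A$ separately, and these generate $\mathcal W$.

Finally we read off the eigenmatrix. On the all-ones vector, $(C,K,J)$ acts as $(q^3,q^4,q^5+q^4)$. On the $q$-dimensional space of vectors that are constant on each large cell and have sum zero, it acts as $(-q^2,q^4,0)$. The orthogonal complement of these two spaces is $\ker K$. There $K=J=0$ and so $C^3=q^4C$, whence the eigenvalues of $C$ on $\ker K$ lie in $\{0,q^2,-q^2\}$. Since $\tr C=0$, the last two have the same multiplicity $p$. The equation
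\[
q^3(q^5+q^4)=\tr C^2=q^6+q^5+2pq^4
\]
gives $p=\frac12q(q+1)(q^2-1)$, which leaves multiplicity $(q^2-1)(q^3+1)$ for the eigenvalue $0$. The table now follows from $q^2R=C^2-q^3I-(q-1)(J-K)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{A by-product}\label{sec:more}

The same count works in other dimensions. In the next statement, $d=1$ gives van Dam's graphs on the points and planes of $\mathrm{AG}(3,q)$ \cite{vD}, and $d=2$ gives graphs of Theorem~\ref{main}. We know of no earlier source for $d\ge3$.

\begin{proposition}
For every prime power $q$ and every $d\ge1$ there is a connected biregular graph on $q^d(2q^{d+1}+q^d+1)$ vertices whose distinct eigenvalues are $q^d(q^{d+1}+q+1)$, $q^d$ and $-q^d$.
\end{proposition}

\begin{proof}
Put $t=(q^d-1)/(q-1)$. In the projective space of linear forms on $\F_q^{d+2}$, choose $t-1$ pairwise disjoint lines. For $d=1$ none is needed. For $d\ge2$, identify the forms with $U\oplus\F_{q^d}$, where $U\subseteq\F_{q^d}$ is a $2$-dimensional $\F_q$-subspace, and choose among the $q^d$ subspaces $\{(u,cu):u\in U\}$ with $c\in\F_{q^d}$. There remain $m=q^2t+q+1-(q+1)(t-1)$ uncovered projective points.

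Take $t$ large cells $\F_q^{d+2}$ of weight $1$ and $m$ small cells $\F_q^d$ of weight $q$. There are $N=m+t=q^{d+1}+q+2$ cells and $\nu=q^d(2q^{d+1}+q^d+1)$ vertices. A small cell assigns its $t$ parallel classes of hyperplanes to the large cells, and the one-part partition to the other small cells. A subspace of forms partitions a large cell into the cosets of its annihilator. In this way a large cell assigns the chosen lines to the other large cells, and the uncovered points to the small cells. Subspaces that meet trivially give orthogonal partitions, so \eqref{orth} holds. Glue as in Section~\ref{sec:con}, and put $\mu=q^{d-2}(N-2)=q^{d-1}(q^d+1)$.

A vertex of $X_i$ has $q^dw_i/w_h$ neighbours in each other cell $X_h$. Hence $Aw=q^d(N-1)w$, and the degrees are
\[
(m-1)q^d+tq^{d+1}=q^{2d}+\mu q^2\qquad\text{and}\qquad mq^{d-1}+(t-1)q^d=q^{2d}+\mu.
\]
By \eqref{orth}, vertices in different cells $X_i$ and $X_j$ have $\mu w_iw_j$ common neighbours. Two vertices of a small cell lie on $(t-1)/q$ common hyperplanes, so they have $(m-1)q^d+(t-1)q^d=\mu q^2$ common neighbours. For $x\ne y$ in a large cell, the forms vanishing at $x-y$ make up a projective hyperplane with $qt+1$ points. Suppose it contains $e$ chosen lines. It meets each of the other $t-1-e$ in one point, so it contains $q^d+1-qe$ uncovered points. Thus $x$ and $y$ have $eq^d+(q^d+1-qe)q^{d-1}=\mu$ common neighbours.

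Therefore $A^2=q^{2d}I+\mu ww^\T$. As in the proof of Theorem~\ref{main}(a), the graph is connected, and the eigenvalues $q^d$ and $-q^d$ have the positive multiplicities $(\nu-N)/2$ and $(\nu+N)/2-1$.
\end{proof}

\end{document}
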